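\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Common tangents to four disjoint unit spheres]
      {Four disjoint unit spheres have at most eight common tangent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We prove that four pairwise disjoint unit spheres in $\R^3$ whose centres are
 not collinear have at most eight common tangent lines.
 The bound is attained, and it answers a question of Sottile and Theobald.
 The proof follows the twelve complex tangents while the common radius grows
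 from $0$ to $1$, and uses the real points of complex cylinders to show that
 four of these tangents never become real.
\end{abstract}

\maketitle

\section*{Introduction}

We find the largest number of lines that can be tangent to four pairwise
disjoint unit spheres in $\R^3$.
Macdonald, Pach and Theobald~\cite{MPT}, answering a question of Larman, showed
that four unit spheres with non-collinear centres have at most twelve common
tangents and that twelve can occur.
The spheres in their example overlap.
Megyesi~\cite{Me} lowered the bound to eight for coplanar centres.
Borcea, Goaoc, Lazard and Petitjean~\cite{BGLP} extended the bound of twelve to
all spheres with non-collinear centres, and Sottile and Theobald~\cite{ST}
found four disjoint spheres of unequal radii with twelve real tangents.

Lines tangent to four spheres are the vertices of the spaces of lines that
occur in stabbing and visibility problems~\cite{AAS,ST}, and disjoint congruent
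balls are a basic case of these problems.
The maximum number of common tangents to four disjoint unit spheres is the first
open problem listed in~\cite[\S 4]{ST}.
Even whether it is twelve was left open, see~\cite[\S 7.2.3]{So}.
As far as we know, twelve has remained the best upper bound.

\begin{thm}\label{T:main}
 Four pairwise disjoint unit spheres in $\R^3$ whose centres are not collinear
 have at most eight real common tangent lines.
 There are four such spheres with exactly eight.
\end{thm}

Equivalently, a tetrahedron has at most eight circumscribed circular cylinders
of any given radius less than half its shortest edge.
The factor one half cannot be increased: unit spheres centred at the vertices of
a regular tetrahedron with edge slightly less than $2$ have twelve real common
tangents~\cite{MPT}.
If the centres are collinear, then the common tangents are the rulings of a
cylinder, and none of them is isolated.

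\begin{ex}\label{E:eight}
 Take the centres $(\pm2,0,0)$ and $(0,\pm\frac{11}{10},0)$.
 Their mutual distances exceed $2$.
 The four lines through the origin whose unit direction vectors satisfy
 $(v_1^2,v_2^2,v_3^2)=(\frac34,\frac{21}{121},\frac{37}{484})$ are at distance
 $1$ from every centre.
 The centres are the vertices of a rhombus of inradius $\rho$, where
 $\rho^2=\frac{484}{521}<1$.
 The four lines through the points $(0,0,\pm\sqrt{1-\rho^2})$ parallel to a side
 of the rhombus are also at distance $1$ from every centre.
\end{ex}

The content of Theorem~\ref{T:main} is thus the upper bound, and for this we
must exhibit four complex tangents that are not real.
Each non-real tangent is the axis of a complex cylinder through the centres.
The real points of this cylinder form a curve with two branches, so the tangent
divides the centres into two groups.
When the radius is $0$, the branches are the lines through two opposite edges of
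the tetrahedron of centres.
As the radius grows, disjointness allows only one centre at a time to change its
branch, and this lets us keep track of the tangent.

Section~\ref{S:prelim} collects the facts that we need about real and complex
tangents.
In Section~\ref{S:paths} we show that a suitably chosen tangent can become real
only if one of three special configurations occurs, and we deduce
Theorem~\ref{T:main}.
Two of these configurations require metric estimates, which are proved in
Section~\ref{S:mirror}.

\section{Real and complex tangent lines}\label{S:prelim}

We quote one result, which disposes of coplanar centres.

\begin{prop}[Megyesi~\cite{Me}]\label{P:coplanar}
 At most eight real lines are tangent to four unit spheres in $\R^3$ whose
 centres are coplanar but not collinear.
\end{prop}

From now on the centres $A,B,C,D$ are not coplanar, their mutual distances are
greater than $2$, and $0\le r\le 1$.
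We write $PQ$ for the vector $Q-P$, and $\dist(R,PQ)$ for the distance from $R$
to the line through $P$ and $Q$.

\subsection{Twelve paths}
Extend the dot product bilinearly to $\C^3$ and write $v^2=v\cdot v$.
A complex line $p+\C v$ with $v^2\neq0$ is an {\it $r$-tangent} if
\[
   (P-p)^2\ -\ \frac{((P-p)\cdot v)^2}{v^2}\ =\ r^2
\]
for each centre $P$.
We wish to count the real $1$-tangents.
The reduction to a cubic and a quartic in the next proof is that of~\cite{MPT}.

\begin{prop}\label{P:paths}
 There are $n\le 12$ continuous paths of lines $\ell_1(r),\dots,\ell_n(r)$ such
 that, for every $r\in[0,1]$, the $r$-tangents are exactly the lines
 $\ell_j(r)$.
 An $r$-tangent with real direction is real.
\end{prop}

\begin{proof}
 Put $A$ at the origin and choose $p$ with $p\cdot v=0$.
 The equations become $p^2=r^2$ and $2P\cdot p=P^2-(P\cdot v)^2/v^2$ for
 $P=B,C,D$.
 As $B,C,D$ form a basis, the last three say that $p=q/v^2$, where $q=q(v)$ is a
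 vector of real quadratic forms.
 This proves the second statement.
 It also shows that the $r$-tangents correspond to the points $v\in\P^2$ with
 $v^2\ne0$ and
 \[
    q\cdot v\ =\ 0\,,\qquad q^2\ =\ r^2(v^2)^2\,.
 \]
 Suppose that $v\ne0$ and $v^2=q\cdot v=q^2=0$.
 Then $q=\mu v$ for some $\mu\in\C$, and $2P\cdot q=-(P\cdot v)^2$ gives
 $P\cdot v\in\{0,-2\mu\}$ for all four centres.
 Since $\re v$ and $\im v$ are linearly independent, the centres lie on two
 parallel lines, a contradiction.

 Consequently $q\cdot v=0$ is a cubic curve, and $q^2/(v^2)^2$ is a nonconstant
 rational function on each of its components, with poles at the points where
 $v^2=0$.
 On the normalization of the cubic this function is a branched covering of
 $\P^1$, of degree $n\le12$ by B\'ezout's Theorem.
 The preimage of the segment $[0,1]$ under such a covering is the union of $n$
 lifts of that segment.
\end{proof}

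\subsection{Real tangents}
Let $m$ be an oriented real $r$-tangent.
For a centre $P$, let $h_P$ be the coordinate along $m$ of the foot of the
perpendicular from $P$, and let $u_P$ be the vector from this foot to $P$.
We have $|PQ|^2>4r^2=|u_P-u_Q|^2+|u_P+u_Q|^2$, and therefore
\begin{equation}\label{E:gap}
   |h_P-h_Q|\ >\ |u_P+u_Q|\,.
\end{equation}
In particular the numbers $h_P$ are distinct, so $m$ orders the centres.
Estimates like the following are familiar from the study of geometric
permutations of unit balls~\cite{CGN,HCGY}.

\begin{lemma}\label{L:real}
 If $m$ orders the centres as $P_1P_2P_3P_4$, then $P_1P_3\cdot P_2P_4>0$.
 If $Q$ comes between $P$ and $R$ in this order, then the angles of the triangle
 $PQR$ at $P$ and at $R$ are acute.
\end{lemma}

\begin{proof}
 Let $h_P<h_Q<h_R$, and put $a=u_P+u_Q$ and $b=u_Q+u_R$.
 By~\eqref{E:gap}, $h_R-h_P>|a|+|b|\ge|u_R-u_P|$.
 Hence $P_1P_3$ and $P_2P_4$ both make angles less than $\pi/4$ with $m$, which
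 gives the first statement.
 Since $2u_Q\cdot a=a^2$ and $2u_Q\cdot b=b^2$, we also have
 \[
   PQ\cdot PR\ >\ |a|(|a|+|b|)+(2u_Q-a)\cdot(b-a)\ =\
   |a|(|a|+|b|)+b^2-a\cdot b\ \ge\ 0\,.
 \]
 The angle at $R$ is treated in the same way.
\end{proof}

\subsection{The real points of a complex cylinder}\label{S:cylinder}
Let $\ell$ be a non-real $r$-tangent, with direction $v$ scaled so that $v^2=1$.
Since $v$ is not real, $v=ce_1+ise_2$, where $e_1,e_2$ are real and orthonormal,
$s>0$, and $c=\sqrt{1+s^2}$.
Let $e_3$ be either unit vector orthogonal to both.
The line $\ell$ contains a unique point of the form $O-ide_3$ with $O\in\R^3$
and $d\in\R$.
Let $X,Y,Z$ be Cartesian coordinates with origin $O$ and axes $e_1,e_2,e_3$, and
put
\[
    x\ =\ sX\,,\qquad y\ =\ cY\,,\qquad z\ =\ Z\,.
\]
The vectors $ce_2-ise_1$ and $e_3$ are an orthonormal basis of $v^\perp$.
In this basis, the component orthogonal to $v$ of the vector from $\ell$ to the
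point $(X,Y,Z)$ is
\begin{equation}\label{E:normal}
    (y-ix,\ z+id)\,.
\end{equation}
Thus the centres satisfy $(y-ix)^2+(z+id)^2=r^2$, that is,
\begin{equation}\label{E:curve}
    y^2+z^2-x^2\ =\ r^2+d^2\,,\qquad dz\ =\ xy\,.
\end{equation}

We call Cartesian coordinates, of either orientation and together with numbers
$s>0$ and $d$, {\it adapted} if the centres satisfy~\eqref{E:curve}.
Along a path of non-real $r$-tangents, adapted coordinates can be chosen
continuously.
A half-turn about a coordinate axis preserves~\eqref{E:curve}, and so does
changing the signs of both $Y$ and $d$.
We write $\Delta$ for the determinant of the vectors $AB,AC,AD$ in the
coordinates $X,Y,Z$.

If $d\ne0$, then~\eqref{E:curve} defines a curve with two disjoint
{\it branches}
\[
   \Gamma_\pm\ \colon\qquad x\ =\ dt\,,\qquad
   y\ =\ \pm\sqrt{d^2+\frac{r^2}{1+t^2}}\,,\qquad z\ =\ ty\qquad(t\in\R)\,.
\]
Distinct points of one branch have distinct $X$-coordinates.
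Suppose that $d>0$ and $r>0$.
Then the following statements hold on $\Gamma_+$, all in the strict sense:
\begin{equation}\label{E:monotone}
 \begin{array}{l}
   \text{$X$ and $Z$ are odd increasing functions of $t$,}\\
   \text{$Y$ decreases with $|t|$, and $Y^2+Z^2$ increases with $|t|$.}
 \end{array}
\end{equation}
The last one follows from $Y^2+Z^2=r^2+d^2+x^2-s^2Y^2$.
Expanding the determinant with rows $(1,t_P,y_P,t_Py_P)$, we find that, for
$d>0$, $\Delta$ is a positive multiple of
\begin{multline}\label{E:det}
   (t_A-t_B)(t_C-t_D)(y_A-y_C)(y_B-y_D)\\
   -\ (t_A-t_C)(t_B-t_D)(y_A-y_B)(y_C-y_D)\,.
\end{multline}

The next lemma describes the case $d=0$.
Here $r>0$, since otherwise~\eqref{E:curve} would put all the centres in the
plane $y=0$.

\begin{lemma}\label{L:wall}
 If $d=0$, then exactly one centre has $y\ne0$, and it has $x=0$ and $|z|<r$.
 The other three lie on the hyperbola $y=0$, $z^2-x^2=r^2$, and have $x\neq0$
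 and $|z|>r$.
\end{lemma}

\begin{proof}
 The curve~\eqref{E:curve} is the union of this hyperbola and the ellipse
 $X=0$, $c^2Y^2+Z^2=r^2$.
 The ellipse has diameter $2r\le2$, so it contains at most one centre.
 It contains the vertices of the hyperbola, and some centre lies outside the
 plane $y=0$.
\end{proof}

\section{Following a tangent as the radius grows}\label{S:paths}

We attach a $0$-tangent $\ell(A,B,C,D)$ to each ordering of the centres.
The lines $AB$ and $CD$ are skew.
Take their common perpendicular as the $Y$-axis and its midpoint as the origin,
with $Y_A>0$.
Take the $X$- and $Z$-axes along the sum and the difference of $AB/|AB|$ and
$DC/|DC|$.
Then $AB$ and $DC$ are positive multiples of $(1,0,s)$ and $(1,0,-s)$ for some
$s>0$.
With $d=cY_A>0$, the lines $AB$ and $CD$ are the branches $\Gamma_+$ and
$\Gamma_-$ for $r=0$.
Let $\ell(A,B,C,D)$ be the non-real line through $O-ide_3$ with direction
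$ce_1+ise_2$.
It is a $0$-tangent, and it determines the pair of edges $\{AB,CD\}$.
In these coordinates $X_A<X_B$ and $X_D<X_C$, and $\Delta<0$ by~\eqref{E:det}.

By a {\it relabelling} we mean replacing $(A,B,C,D)$ with one of
\[
   (A,B,C,D)\,,\quad (B,A,D,C)\,,\quad (C,D,A,B)\,,\quad (D,C,B,A)\,.
\]
These permutations are even and form a group.
They preserve each pair of opposite edges and each of the numbers
\begin{equation}\label{E:products}
    AB\cdot CD\,,\qquad AC\cdot BD\,,\qquad AD\cdot BC\,.
\end{equation}
We say that the centres are in {\it mirror position} if, for some $r\in(0,1]$,
there are adapted coordinates with $d>0$ in which $A,B,C\in\Gamma_+$ and
$D=(X_C,-Y_C,-Z_C)$.

\begin{thm}\label{T:exit}
 Suppose that $AB\cdot CD\ge0$, and let $\ell(r)$, $0\le r\le1$, be a continuous
 path of $r$-tangents that starts at $\ell(A,B,C,D)$ or at its complex
 conjugate.
 If some $\ell(r)$ is real, then after a relabelling one of the following holds.
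 \begin{enumerate}
  \item[(a)] For some $r\le1$, a real $r$-tangent orders the centres as $ADCB$.
  \item[(b)] The centres are in mirror position with $t_A<t_B<t_C<0$.
  \item[(c)] The centres are in mirror position with $t_A<t_C<t_B$ and
             $t_A+t_B>0$.
 \end{enumerate}
\end{thm}

The next two propositions, proved in Section~\ref{S:mirror}, translate (b) and
(c) into conditions on the tetrahedron.

\begin{prop}\label{P:b}
 If\/ {\rm(b)} holds and $AB\cdot CD\ge0$, then $AD\cdot BC>0$, the angle $ABC$
 is obtuse, and
 \[
    \dist(C,AB)\ <\ 2\sin\angle(AB,CD)\,.
 \]
\end{prop}

\begin{prop}\label{P:c}
 If\/ {\rm(c)} holds, then $AC\cdot BD<0$ and the angles $CAB$ and $DBA$ are
 acute.
 Moreover,
 \begin{enumerate}
  \item[(i)] if the angle $ACD$ is obtuse, then
             $\dist(D,AC)\ge2\sin\angle(AC,BD)$;
  \item[(ii)] if the angle $CDB$ is obtuse, then
             $\dist(C,BD)\ge2\sin\angle(AC,BD)$.
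 \end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 By Example~\ref{E:eight} and Proposition~\ref{P:coplanar}, only the upper bound
 for non-coplanar centres remains.
 Call an ordering $(A',B',C',D')$ of the centres {\it safe} if no path of
 $r$-tangents starting at $\ell(A',B',C',D')$ or its conjugate contains a real
 line.
 We shall find two safe orderings with different pairs of edges
 $\{A'B',C'D'\}$.
 They give four distinct $0$-tangents.
 Then at least four of the paths in Proposition~\ref{P:paths} end at non-real
 lines, and at most eight $1$-tangents are real.

 Name the centres so that
 \[
    |AD|^2+|BC|^2\ \ge\ |AC|^2+|BD|^2\ \ge\ |AB|^2+|CD|^2\,.
 \]
 The numbers~\eqref{E:products} are halves of the differences of these sums, and
 all three are nonnegative.
 By Lemma~\ref{L:real} and Propositions~\ref{P:b} and~\ref{P:c}, if an ordering
 has $A'B'\cdot C'D'\ge0$, then
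 \[
   \text{(a) or (c) implies }\ A'C'\cdot B'D'<0\,,\qquad
   \text{(b) implies }\ A'D'\cdot B'C'>0\,.
 \]

 For the ordering $(A,C,B,D)$ these conclusions read $AB\cdot CD<0$ and
 $AD\cdot CB>0$.
 Both are false, so this ordering is safe by Theorem~\ref{T:exit}.

 For the ordering $(A,B,C,D)$, cases (a) and (c) are impossible since
 $AC\cdot BD\ge0$.
 If this ordering is safe, we are done.
 Otherwise we may relabel so that (b) holds.
 By Proposition~\ref{P:b},
 \begin{equation}\label{E:thin}
   \text{the angle $ABC$ is obtuse\quad and}\quad
   \dist(C,AB)<2\sin\angle(AB,CD)\,.
 \end{equation}
 We claim that $(A,D,B,C)$ is then safe.
 Its relabellings are
 \[
   (A,D,B,C)\,,\quad (D,A,C,B)\,,\quad (B,C,A,D)\,,\quad (C,B,D,A)\,.
 \]
 Case (b) would give $AC\cdot DB>0$, which is false.
 Case (a) would give a real tangent with one of the orders $ACBD$, $DBCA$,
 $BDAC$, $CADB$.
 In none of these is $B$ between $A$ and $C$, so the angle $ABC$ would be acute
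 by Lemma~\ref{L:real}.
 In case (c) we apply Proposition~\ref{P:c}.
 For the first two relabellings, parts (i) and (ii), respectively, give
 $\dist(C,AB)\ge2\sin\angle(AB,CD)$.
 For the last two, the proposition says that the angle $ABC$ is acute.
 Each conclusion contradicts~\eqref{E:thin}, and the claim follows.
\end{proof}

The rest of this section is the proof of Theorem~\ref{T:exit}.
Conjugating if necessary, we assume that $\ell(0)=\ell(A,B,C,D)$.
Let $r_1>0$ be the least radius at which $\ell(r)$ is real.
On $[0,r_1)$, continue the adapted coordinates constructed above.
Then $\Delta<0$ throughout.

\subsection{Trapped tangents}
Give each centre $P$ a sign $\sigma_P$.
It is the sign of $y_P$ if $y_P\ne0$, and the sign of $x_Pz_P$ otherwise.
For $d\ne0$, it records the branch containing $P$.
By Lemma~\ref{L:wall} and the equation $dz=xy$, we have the following rule.
\begin{enumerate}
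 \item[$(*)$] If $d=0$ at some radius, then at nearby radii the centre on the
   ellipse keeps its sign.
   The other three keep their signs where $d\ge0$ and reverse them where $d<0$.
\end{enumerate}
Lemma~\ref{L:wall} also shows that centres with equal signs have distinct
$X$-coordinates when $d=0$, just as they do when $d\ne0$.

We say that $\ell(r)$ is {\it trapped} if $X_A<X_B$ and $X_D<X_C$, and one of the
following holds.
\begin{enumerate}
 \item[(I)]  $d\ge0$ and $\sigma_A=\sigma_B\ne\sigma_C=\sigma_D$.
 \item[(II)] $d<0$, and exactly three centres $P,P',Q$ have the same sign, where
   $\{P,P'\}$ is $\{A,B\}$ or $\{C,D\}$.
   In addition, either $X_Q$ lies strictly between $X_P$ and $X_{P'}$, or
   $(X_Q-X_P)(X_P+X_{P'})<0$.
\end{enumerate}
This condition and the sign of $\Delta$ are unchanged by a relabelling, provided
that we accompany $(B,A,D,C)$ and $(C,D,A,B)$ by a half-turn about the $Y$-axis.

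The line $\ell(0)$ is trapped, and being trapped is an open condition on $r$.
The latter is clear where $d\ne0$.
At a trapped radius with $d=0$, let $Q$ be the centre on the ellipse and let
$\{P,P'\}$ be the pair of opposite sign.
By $(*)$, nearby radii with $d\ge0$ satisfy (I), and at those with $d<0$ the
centres $P,P',Q$ have the same sign.
The additional requirement in (II) holds because $X_Q$ is close to $0$, while
$X_P$ and $X_{P'}$ are not.

Let $r_*\in(0,r_1]$ be maximal such that $\ell(r)$ is trapped for all $r<r_*$.
Then $\ell(r_*)$ is either real, or non-real and not trapped.
Choose radii $r_n\uparrow r_*$ at which the type, (I) or (II), and the four signs
are the same.

For type (II) we make a normalization.
Relabel so that $D$ is alone on its branch.
Change the signs of $Y$ and $d$, and if necessary make a half-turn about the
$X$-axis.
At each $r_n$ we then have
\begin{equation}\label{E:normalized}
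   d>0\,,\quad \Delta>0\,,\quad A,B,C\in\Gamma_+\,,\quad D\in\Gamma_-\,,\quad
   X_A<X_B\,,\quad X_D<X_C\,,
\end{equation}
and
\begin{equation}\label{E:extra}
   X_C>X_B\ \Rightarrow\ X_A+X_B<0\,,\qquad
   X_C<X_A\ \Rightarrow\ X_A+X_B>0\,.
\end{equation}
If $\ell(r_*)$ is not real, then at $r_*$ we have $\Delta>0$, $X_A\le X_B$ and
$X_D\le X_C$, and~\eqref{E:extra} holds with weak inequalities in its
conclusions.

\subsection{The limit is not real and $d\ne0$}
The signs at $r_*$ are those at $r_n$.
In type (I), the inequalities $X_A<X_B$ and $X_D<X_C$ would remain strict and
$\ell(r_*)$ would be trapped.
So we have type (II), and $t_A,t_B,t_C$ are distinct at $r_*$.

Suppose that $t_D<t_C$.
Since $\ell(r_*)$ is not trapped, $t_A+t_B=0$ and $|t_C|>t_B$.
Then $y_A=y_B>y_C$, and~\eqref{E:det} gives $\Delta<0$, a contradiction.

Therefore $t_D=t_C$, and the centres are in mirror position.
By~\eqref{E:det}, the inequality $\Delta>0$ now reads
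\[
    (t_A-t_C)(t_B-t_C)(y_A-y_B)\ <\ 0\,.
\]
If $t_A<t_C<t_B$, then $y_A>y_B$, so $t_A+t_B>0$ and (c) holds.
Otherwise $y_A<y_B$, so $t_A+t_B<0$, and~\eqref{E:extra} forces $t_A<t_B<t_C$.
If $t_C\ge0$, then
\[
    AB\cdot DC\ =\ 2Y_C(Y_B-Y_A)+2Z_C(Z_B-Z_A)\ >\ 0\,,
\]
contrary to hypothesis.
Hence $t_C<0$ and (b) holds.

\subsection{The limit is not real and $d=0$}
We show that this case cannot occur.
In type (I), and in type (II) with $C$ on the ellipse, rule $(*)$ shows that
$\sigma_A=\sigma_B\ne\sigma_C=\sigma_D$ at $r_*$.
Then $\ell(r_*)$ would be trapped.
So we have type (II), and the centre on the ellipse is $A$, $B$ or $D$.
By~\eqref{E:normalized}, those of $A,B,C$ that lie on the hyperbola have $xz>0$,
and if $D$ lies on it, then $x_Dz_D<0$.
In particular, the $X$- and $Z$-components of $AB$ are positive.

If $x_D\ge0$, then $x_C>0$ and $z_C>r_*>z_D$.
The $X$-component of $DC$ is nonnegative and its $Z$-component is positive.
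Only one of $AB$ and $DC$ has a nonzero $Y$-component, so $AB\cdot DC>0$,
contrary to hypothesis.

Thus $x_D<0$, and $D$ lies on the upper sheet $z>0$ of the hyperbola.
The centre on the ellipse is $A$ or $B$, and it has $y>0$.
We work in the $(x,z)$-plane, where each chord of the upper sheet spans a line
passing above the lower sheet, and each chord of the lower sheet spans a line
passing below the upper sheet.

Suppose that $B$ is on the ellipse.
Then $A$ is on the lower sheet and $x_A+x_B<0$, so $x_C>x_A$ by~\eqref{E:extra}.
If $x_C<0$, then $D$ is above the line $AC$.
If $x_C>0$, then $A$ is below the line $DC$.
In both cases the triangle $ACD$ is oriented counterclockwise.
As $\Delta$ is $-Y_B$ times a positive multiple of its signed area, $\Delta<0$.

Suppose that $A$ is on the ellipse.
Then $B$ is on the upper sheet and $x_A+x_B>0$, so $x_C<x_B$ by~\eqref{E:extra}.
Thus $C$ is on the lower sheet, or on the upper sheet between $D$ and $B$.
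In both cases $C$ is below the line $DB$, and the triangle $BCD$ is oriented
clockwise.
As $\Delta$ is $Y_A$ times a positive multiple of its signed area, again
$\Delta<0$.
Both possibilities contradict $\Delta>0$.

\subsection{The limit is real}
Now $s\to0$ and $c\to1$.
Passing to a subsequence, we may assume that the directions of the axes converge.
For each centre, the vector~\eqref{E:normal} converges to the real vector $u_P$
belonging to $\ell(r_*)$.
We regard $u_P$ as a complex number of modulus $r_*$.
Then
\[
   d\to0\,,\qquad y_P+iz_P\to u_P\,,\qquad X_P-X_Q\to h_P-h_Q\,.
\]
The numbers $h_P$ are distinct, so $h_A<h_B$ and $h_D<h_C$.
This leaves six orders.
The order $ADCB$ is case (a), and $DABC$ becomes $ADCB$ after relabelling.
The orders $ADBC$ and $DACB$ give $AB\cdot DC>0$ by Lemma~\ref{L:real}, contrary
to hypothesis.
It remains to obtain the same contradiction from $ABDC$ and $DCAB$.
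By~\eqref{E:gap},
\begin{equation}\label{E:separated}
   AB\cdot DC\ >\ |u_A+u_B|\,|u_C+u_D|\ +\ (u_B-u_A)\cdot(u_C-u_D)\,,
\end{equation}
where the dot still denotes the Euclidean inner product.
It suffices to show that the right-hand side is nonnegative.

At $r_n$, write $y_P+iz_P=\sigma_P|y_P+iz_P|e^{i\phi_P}$ with
$|\phi_P|\le\pi/2$.
If $d>0$, then $\tan\phi_P=t_P$.
If $d=0$, then $\phi_P=\pm\pi/2$ for the centres on the hyperbola, according to
the sign of $x_P$.
Hence $X_P<X_Q$ implies $\phi_P\le\phi_Q$.
We may assume that these angles converge, and we now let $\phi_P$ denote the
limits, so that $u_P=\sigma_Pr_*e^{i\phi_P}$.

\smallskip\noindent{\bf Type (I).}
The intervals $[\phi_A,\phi_B]$ and $[\phi_D,\phi_C]$ have disjoint interiors, so
their half-lengths $\alpha,\beta$ satisfy $\alpha+\beta\le\pi/2$.
The right-hand side of~\eqref{E:separated} is at least
$4r_*^2(\cos\alpha\cos\beta-\sin\alpha\sin\beta)\ge0$.

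\smallskip\noindent{\bf Type (II), order $ABDC$.}
Here $\phi_A\le\phi_B\le\phi_D\le\phi_C$ and
$u_C-u_D=r_*(e^{i\phi_C}+e^{i\phi_D})$.
For $\phi_B\le\phi\le\pi/2$ we have $\cos(\phi-\phi_B)\ge\cos(\phi-\phi_A)$.
Therefore $(u_B-u_A)\cdot(u_C-u_D)\ge0$.

\smallskip\noindent{\bf Type (II), order $DCAB$.}
We show that $u_A=u_B$.
For large $n$ we have $t_D<t_C<t_A<t_B$, and $t_A+t_B>0$ by~\eqref{E:extra}.
Thus $y_A>y_B$.
By~\eqref{E:det}, the inequality $\Delta>0$ reads
\begin{equation}\label{E:slopes}
   \frac{y_C-y_A}{t_A-t_C}\cdot\frac{y_B-y_D}{t_B-t_D}\ >\
   \frac{y_A-y_B}{t_B-t_A}\cdot\frac{y_C-y_D}{t_C-t_D}\,.
\end{equation}
The right-hand side is positive, so $y_C>y_A$, and hence $|t_C|<t_A$.

Suppose that $u_A\ne u_B$.
Then $\phi_A<\phi_B$, so $t_A$ and $t_C$ are bounded and $t_B-t_A$ is bounded
away from $0$.
The ratios of the differences of the $t_P$ converge to the ratios of the
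differences of the $h_P$, which are finite and nonzero.
So the $t_P$ converge to distinct finite limits $\sinh\theta_P$, with
$\theta_D<\theta_C<\theta_A<\theta_B$ and $\theta_A+\theta_C\ge0$.
Since $y_P\to\sigma_Pr_*/\cosh\theta_P$, the limit of~\eqref{E:slopes} is
\[
   \tanh\frac{\theta_A+\theta_C}{2}\,\coth\frac{\theta_B-\theta_D}{2}\ \ge\
   \tanh\frac{\theta_A+\theta_B}{2}\,\coth\frac{\theta_C-\theta_D}{2}\,.
\]
Each factor on the left is nonnegative and smaller than the corresponding factor
on the right, a contradiction.
Thus $u_A=u_B$, and the right-hand side of~\eqref{E:separated} is nonnegative.
This completes the proof of Theorem~\ref{T:exit}.\qed

\section{Mirror positions}\label{S:mirror}

Throughout this section the centres are in mirror position.
For $P\in\Gamma_+$ we have
\begin{equation}\label{E:power}
   PC\cdot PD\ =\ (X_P-X_C)^2+(Y_P^2+Z_P^2)-(Y_C^2+Z_C^2)\,.
\end{equation}
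By~\eqref{E:monotone}, this is positive if $P\ne C$ and $|t_P|\ge|t_C|$.

Both proofs use the orthogonal projection $\omega$ along the asymptote
$y=d$, $z=x$ of $\Gamma_+$.
This line has unit direction $e=(1,0,s)/c$.
Put $\phi_P=\arctan t_P$, and identify the target of the projection isometrically
with $\C$ by
\[
    \omega(X,Y,Z)\ =\ \frac{e^{-i\phi_C}}{c}\,\bigl((y-d)+i(z-x)\bigr)\,.
\]
We also write $\omega$ for the linear part of this map, which acts on vectors.
For $P\in\Gamma_+$ we have $(y-d)+i(z-x)=(y-d)(1+it)$.
So $\omega(P)$ has argument $\phi_P-\phi_C$, and
\[
    c\,|\omega(P)|\ =\ \sqrt{d^2(1+t_P^2)+r^2}\ -\ d\sqrt{1+t_P^2}\,.
\]
This is less than $1$ and decreases with $|t_P|$.
Similarly, $c\,\omega(D)=-(y_C+d)\sqrt{1+t_C^2}$.
Hence $0<\omega(C)<-\omega(D)$, and
\begin{equation}\label{E:k}
    \omega(CD)\ =\ -2k\,,\qquad\text{where}\quad
    2k\ =\ \frac{2\sqrt{y_C^2+z_C^2}}{c}\ \ge\ \frac{|CD|}{c}\,.
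\end{equation}

\begin{lemma}\label{L:cross}
 If $w$ is a unit vector with $\re\omega(w)\ge0$ and $w\cdot CD\ge0$, then
 $|w\times CD|\ge2k$.
\end{lemma}

\begin{proof}
 We have $0\le w\cdot CD=(w\cdot e)(CD\cdot e)-2k\re\omega(w)\le|CD\cdot e|$.
 Therefore $|w\times CD|^2\ge|CD|^2-(CD\cdot e)^2=4k^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:b}}
After a half-turn about the $Y$-axis, we may assume that $0<t_C<t_B<t_A$.
Each coordinate is strictly monotone on this part of $\Gamma_+$, so
$AB\cdot BC>0$ and the angle $ABC$ is obtuse.
With~\eqref{E:power}, this gives $AD\cdot BC=AB\cdot BC+BD\cdot BC>0$.

Since $|\omega(B)|>|\omega(A)|$ and $0<\phi_B-\phi_C<\phi_A-\phi_C<\pi/2$, we
have $\re\omega(AB)>0$.
Lemma~\ref{L:cross} and~\eqref{E:k} now show that $\sin\angle(AB,CD)\ge1/c$.
It remains to prove that $c\dist(C,AB)<2$.

Let $C'$ be the point of the line $AB$ with $X_{C'}=X_C$.
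Write
\[
   AB=(a_1,\,a_2/c,\,a_3)\,,\qquad C'C=(0,\,b_2/c,\,b_3)\,,
\]
and put $U=a_2+i(a_3-sa_1)$ and $W=b_2+ib_3$.
Then $|U|=c\,|\omega(AB)|$, and
\begin{align*}
   c^2\,|AB\times C'C|^2\ &=\ (a_2b_3-a_3b_2)^2+s^2a_1^2b_3^2+a_1^2(b_2^2+b_3^2)\\
                        &=\ |b_3U-a_3W|^2+a_1^2|W|^2\,.
\end{align*}
By the triangle inequality, $c\,|AB\times C'C|\le|b_3||U|+|W||AB|$.
Since $|AB|>2$,
\begin{equation}\label{E:deviation}
   c\dist(C,AB)\ \le\ |W|+\tfrac12|b_3||U|\,.
\end{equation}

Put $\mu=(y_B-y_A)/(t_A-t_B)>0$.
Along the line $AB$, the slopes of $y$ and $z$ with respect to $t=x/d$ are $-\mu$
and $y_B-t_A\mu$.
It follows that
\[
    W\ =\ (y_C-y_B)(1+it_C)\ -\ \mu(t_B-t_C)(1+it_A)\,.
\]
On $\Gamma_+$ we have $y=\sqrt{d^2+r^2\cos^2\phi}$, which is a $1$-Lipschitz
function of $\cos\phi$.
So the modulus of the first term is at most
\[
    \frac{\cos\phi_C-\cos\phi_B}{\cos\phi_C}\ \le\ 1-\cos\phi_B\ \le\ \sin\phi_B\,,
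\]
and that of the second is at most
\[
    \frac{\cos\phi_B-\cos\phi_A}{\tan\phi_A-\tan\phi_B}\cdot
    \frac{\tan\phi_B}{\cos\phi_A}\ =\
    \sin\phi_B\cdot\frac{\sin\frac12(\phi_A+\phi_B)}{\cos\frac12(\phi_A-\phi_B)}
    \ \le\ \sin\phi_B\,.
\]
Thus $W$ is the difference of two numbers in the first quadrant, each of modulus
at most $\sin\phi_B$, and so $|b_2|,|b_3|\le\sin\phi_B$.
Now~\eqref{E:deviation} gives
\[
    c\dist(C,AB)\ \le\ \bigl(\sqrt2+\tfrac12|U|\bigr)\sin\phi_B\,.
\]
Here $|U|$ is the distance between the points $c\,\omega(A)$ and $c\,\omega(B)$
of the unit disc, whose arguments differ by less than $\pi/2-\phi_B$.
If $\phi_B\ge\pi/6$, then $|U|\le1$ and the bound is at most $\sqrt2+\frac12$.
If $\phi_B<\pi/6$, then $|U|\le2$ and the bound is at most $\frac12(\sqrt2+1)$.
Both numbers are less than $2$.\qed

\subsection{Proof of Proposition~\ref{P:c}}
In case (c) we have $|t_A|<t_B$ and $|t_C|<t_B$.
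Hence $Y_B<Y_A$ and $Z_B+Z_C>0$.
Consider
\begin{multline*}
   AC\cdot DB\ =\ (X_C-X_A)(X_B-X_C)\\
   +\ (Y_C-Y_A)(Y_B+Y_C)\ +\ (Z_C-Z_A)(Z_B+Z_C)\,.
\end{multline*}
The first and third terms are positive.
The second is nonnegative if $|t_C|\le|t_A|$.
If $|t_C|>|t_A|$, then~\eqref{E:monotone} gives
\[
   (Y_A-Y_C)(Y_B+Y_C)\ <\ Y_A^2-Y_C^2\ <\ Z_C^2-Z_A^2\ <\ (Z_C-Z_A)(Z_B+Z_C)\,.
\]
In either case $AC\cdot DB>0$, as claimed.
With~\eqref{E:power}, this gives $BD\cdot BA=AC\cdot DB+BD\cdot BC>0$, so the
angle $DBA$ is acute.

Suppose that $|t_C|>|t_A|$, so that $t_C>0$.
Then corresponding components of $AC$ and $AB$ have the same sign, and the angle
$CAB$ is acute.
Also,
\begin{align*}
   CA\cdot CD\ &=\ 2(Y_C^2+Z_C^2-Y_AY_C-Z_AZ_C)\ >\ 0\,,\\
   DC\cdot DB\ &=\ 2Y_C(Y_B+Y_C)+2Z_C(Z_B+Z_C)\ >\ 0\,,
\end{align*}
the first by~\eqref{E:monotone} and the Cauchy--Schwarz inequality.
So the angles $ACD$ and $CDB$ are acute, and there is nothing to prove in (i) and
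(ii).

From now on let $|t_C|\le|t_A|$.
By~\eqref{E:power}, $AC\cdot AB=AC\cdot AD+AC\cdot DB>0$, so the angle $CAB$ is
again acute.
Put $w=AC/|AC|$ and $w'=DB/|DB|$.
Their $X$- and $Z$-components are positive, so $w\cdot e>0$ and $w'\cdot e>0$.
Since $|\omega(A)|,|\omega(B)|\le\omega(C)<-\omega(D)$, both $\omega(AC)$ and
$\omega(DB)$ lie in the closed disc with diameter $[0,2k]$.
The lengths $|AC|$ and $|DB|$ exceed $2$, so $\omega(w)$ and $\omega(w')$ lie in
the closed disc with diameter $[0,k]$.
We claim that
\begin{equation}\label{E:angle}
    \sin\angle(w,w')\ \le\ k\,.
\end{equation}
We may assume that $k=\sin2\gamma$ with $0<\gamma<\pi/4$.
Let $g$ be the unit vector with $g\cdot e=\cos\gamma$ and $\omega(g)=\sin\gamma$.
With $\xi=\re\omega(w)\in[0,k]$, we have $|\omega(w)|^2\le k\xi$, and so
\[
    w\cdot g\ \ge\ \sqrt{1-k\xi}\,\cos\gamma+\xi\sin\gamma\,.
\]
The right-hand side is concave in $\xi$ and equals $\cos\gamma$ at $\xi=0$ and at
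$\xi=k$.
Thus $w$, and likewise $w'$, makes an angle at most $\gamma$ with $g$.
This proves~\eqref{E:angle}.

If the angle $ACD$ is obtuse, then $w\cdot CD>0$, and Lemma~\ref{L:cross} gives
$\dist(D,AC)=|w\times CD|\ge2k$.
If the angle $CDB$ is obtuse, then $w'\cdot CD>0$, and in the same way
$\dist(C,BD)=|w'\times CD|\ge2k$.
Together with~\eqref{E:angle}, these inequalities prove (i) and (ii).
This completes the proof of Proposition~\ref{P:c}, and with it the proof of
Theorem~\ref{T:main}.\qed

\begin{thebibliography}{9}

\bibitem{AAS}
P.~K. Agarwal, B.~Aronov, and M.~Sharir,
\emph{Line transversals of balls and smallest enclosing cylinders in three
dimensions}, Discrete Comput. Geom. \textbf{21} (1999), 373--388.

\bibitem{BGLP}
C.~Borcea, X.~Goaoc, S.~Lazard, and S.~Petitjean,
\emph{Common tangents to spheres in $\R^3$},
Discrete Comput. Geom. \textbf{35} (2006), 287--300.

\bibitem{CGN}
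O.~Cheong, X.~Goaoc, and H.-S. Na,
\emph{Geometric permutations of disjoint unit spheres},
Comput. Geom. \textbf{30} (2005), 253--270.

\bibitem{HCGY}
J.-S. Ha, O.~Cheong, X.~Goaoc, and J.~Yang,
\emph{Geometric permutations of non-overlapping unit balls revisited},
Comput. Geom. \textbf{53} (2016), 36--50.

\bibitem{MPT}
I.~G. Macdonald, J.~Pach, and T.~Theobald,
\emph{Common tangents to four unit balls in $\R^3$},
Discrete Comput. Geom. \textbf{26} (2001), 1--17.

\bibitem{Me}
G.~Megyesi,
\emph{Lines tangent to four unit spheres with coplanar centres},
Discrete Comput. Geom. \textbf{26} (2001), 493--497.

\bibitem{So}
F.~Sottile,
\emph{Real solutions to equations from geometry},
lecture notes, arXiv:math/0609829.

\bibitem{ST}
F.~Sottile and T.~Theobald,
\emph{Line problems in nonlinear computational geometry},
Surveys on Discrete and Computational Geometry, Contemp. Math., vol.~453,
Amer. Math. Soc., 2008, pp.~411--432; arXiv:math/0610407.

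\end{thebibliography}

\end{document}
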